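\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\theoremstyle{change}
\allowdisplaybreaks
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\H}{\mathbb H}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sg}{{}^\sigma\!}
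\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\newenvironment{proof}{\vspace{1ex}\noindent{\it Proof.}\hspace{0.1em}}{\qed\vspace{2ex}}

\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{corollary}[lemma]{Corollary.}
\newtheorem{proposition}[lemma]{Proposition.}
\newtheorem{remark}[lemma]{Remark.}

\begin{document}

\thispagestyle{empty}
\begin{center}
{\bf\Large A short proof of the integral representation\\[0.5ex] for holomorphic forms on $\GSp_{2n}\times\GL_1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pitale, Saha and Schmidt found an explicit pullback formula for the twisted standard $L$-function of a vector-valued Siegel cusp form of any degree and level. We give a short proof of their formula, including all constants. The real and the unramified local integrals are evaluated together, by a single induction on the degree. The inductive step consists of a row reduction, a beta integral in one variable, and two Tate integrals.

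We also deduce their reciprocity law for critical values in degree 2, with the Gauss sum as corrected in their published paper. The deduction uses no structure theorem for nearly holomorphic modular forms.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The pullback formula and critical \texorpdfstring{$L$}{L}-values}

To prove a reciprocity law for critical $L$-values, one usually needs an integral representation in which every constant is known. For the standard $L$-function of a Siegel cusp form, the integral comes from pulling back an Eisenstein series of twice the degree, as in Garrett \cite{Ga84} and Piatetski-Shapiro--Rallis \cite{PSR}. The work lies in choosing local vectors and evaluating the local integrals. Pitale, Saha and Schmidt \cite{PSS} did this for vector-valued forms of arbitrary level, using a vector of \emph{scalar} weight in the holomorphic discrete series.

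Our purpose is to give a simpler proof of their main result \cite[Theorem 6.1]{PSS}. The section $f$ and the global integral $Z(s,f,\phi)$ in the statement are theirs, and are recalled in Sect.~\ref{s:eis}. We write $K(N)$ for the principal congruence subgroup of level $N$ in $\Sp_{2n}(\hat\Z)$. Throughout the paper,
$$
 r=(2n+1)s+\tfrac12,\qquad b^N(r,\chi)=L^N(r+n,\chi)\prod_{j=1}^nL^N(2r+2j-2,\chi^2).
$$

\begin{theorem}\label{t:main}
Let $\Pi$ be a cuspidal automorphic representation of $\GSp_{2n}(\A)$. Assume that $\Pi_\infty$ is the holomorphic discrete series representation with minimal $K$-type $\bk=(k_1,\ldots,k_n)$, where $k=k_1\ge\ldots\ge k_n>n$ and the $k_j$ have equal parity. Let $\chi$ be a character of $\Q^\times\bs\A^\times$ with $\chi_\infty=\sgn^k$. Let $N\ge1$ be a multiple of the conductor of $\chi$ such that $\Pi_p$ is unramified for $p\nmid N$.

Then the vectors of weight $k$ in $\Pi_\infty$ form a line, and each $K(N)$-invariant $\phi\in\Pi$ of weight $k$ satisfies
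\begin{equation}\label{e:main}
 Z(s,f,\phi)=\frac{L^N(r,\Pi\boxtimes\chi,\varrho_{2n+1})}{b^N(r,\chi)}\;i^{nk}\,\pi^{n(n+1)/2}\,\vol(K(N))\,A_\bk(r-1)\,\phi,
\end{equation}
where
\begin{equation}\label{e:A}
 A_\bk(z)=2^{-n(z-1)}\prod_{j=1}^n\bigg(\prod_{l=1}^j\frac1{z+k-1-j+2l}\prod_{l=0}^{\frac{k-k_j}2-1}\frac{z-(k-1-j-2l)}{z+(k-1-j-2l)}\bigg).
\end{equation}
The $L$-function continues meromorphically to $\C$ with finitely many poles, and \eqref{e:main} is an identity of meromorphic functions. For integers $0\le z\le k_n-n$ one has $A_\bk(z)\in\Q^\times$.
\end{theorem}

We also reprove the arithmetic application \cite[Theorem 1.1]{PSS}. Here $\sg\Pi$ is the cuspidal representation obtained by conjugating the finite part of $\Pi$ (see \cite{BHR}), the ramified Euler factors are those of \cite{GT}, and $G(\chi)$ is the Gauss sum.

\begin{theorem}\label{t:arith}
Let $n=2$ and $k_2\ge6$. To each $\Pi$ as above one can attach a real number $C(\Pi)>0$, invariant under near equivalence and under twists by Dirichlet characters, such that
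\begin{equation}\label{e:arith}
 \sigma\bigg(\frac{L^S(r,\Pi\boxtimes\chi,\varrho_5)}{(2\pi i)^{3r}G(\chi)^3C(\Pi)}\bigg)=\frac{L^S(r,\sg\Pi\boxtimes\sg\chi,\varrho_5)}{(2\pi i)^{3r}G(\sg\chi)^3C(\sg\Pi)}.
\end{equation}
This holds for all $\sigma\in\Aut(\C)$, all $\chi$ with $\chi_\infty=\sgn^k$, all finite sets of places $S\ni\infty$, and all integers $r\equiv k_2\pmod 2$ with $4\le r\le k_2-2$. In particular the quantity in parentheses lies in the field of rationality $\Q(\Pi,\chi)$.
\end{theorem}

\begin{remark}
The preprint \cite{PSS} has $G(\chi)G(\chi^2)^2$ in place of $G(\chi)^3$, and in that form the law is false. Indeed, the $L$-values are non-zero, so comparing $\chi$ with its twist by a cubic character shows that it contradicts \eqref{e:arith}. The published version \cite{PSS2} has $G(\chi)^3$.
\end{remark}

\begin{remark}
The range of $r$ in Theorem \ref{t:arith} is that of \cite{PSS}. Critical points outside the region of absolute convergence were treated later in \cite{PSS2,HPSS,HK}. We do not reprove those results.
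\end{remark}

\subsection{The local integrals}

In \cite{PSS,PSS2} the finite and the infinite places are treated by unrelated methods. Convergence and the unramified integral rest on B\"ocherer's rationality theorem \cite{Bo}. The real integral is computed twice. For a scalar minimal $K$-type, an explicit matrix coefficient and the Cartan decomposition reduce it to Selberg's integral. In general, the Iwasawa decomposition determines it up to an unknown factor, which is then read off from the scalar case. An appendix compares the Haar measures. The vector of weight $k$ is found using Blattner's formula.

Our proof starts from the fact that, at the real place and at the unramified primes alike, the kernel of the local integral is a power of the \emph{height of the graph} of $h\in\Sp_{2n}$. If $h$ stabilizes a line, a row reduction expresses this height through the corresponding height for $\Sp_{2n-2}$ (Lemma \ref{l:key}). The integral then factors (Proposition \ref{p:integral}). This one calculation gives the unramified factor, the real factor for every $\bk$, and convergence. Otherwise we use only standard representation theory and the analytic continuation of Eisenstein series. A theorem of Kudla and Rallis is quoted solely for the assertion that the poles are finite in number.

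The calculation has several precedents. Over $\R$, Proposition \ref{p:integral} is equivalent to a case of Neretin's matrix beta integral \cite[\S0.4]{Ne}, which he proved by induction with Schur complements, and which serves in \cite{PSS} only to normalize a measure. See also \cite{UU,Zh} for its interpretation as the spectrum of the Berezin transform. Over $\Q_p$ it is equivalent to the formulas of \cite{Bo,PSR}. Descent of doubling integrals along a parabolic subgroup underlies the multiplicativity theorem of \cite{LR}, and Murase and Sugano \cite{MS} use norm functions inductively on orthogonal groups. Writing a power of a norm as a Tate integral is a device of Godement. Our contribution is the recursion valid over both fields, and the resulting proof, which assumes none of these evaluations. The choice of vectors is that of \cite{PSS}, and the unfolding is that of \cite{PSR}. A different archimedean section is treated by Liu \cite{Liu}, at critical points, with the Weil representation.

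\subsection{Arithmeticity}

The passage to critical values in \cite{PSS} depends on a structure theorem for nearly holomorphic forms of degree 2. In \cite{HPSS}, which treats all degrees, it depends on a structure theorem for cusp forms and on explicit generators for the center of the enveloping algebra. We use two short observations. The pullback is cuspidal by Cauchy's theorem (for such cuspidality results see also \cite{PSS3}), and the center commutes with $\Aut(\C)$ by homogeneity. The rest is the linear algebra argument of Garrett \cite{Ga92}.

Theorem \ref{t:main} is proved in Sects.~\ref{s:prelim}--\ref{s:global}, and Theorem \ref{t:arith} in Sect.~\ref{s:arith}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

Let $\A$ be the adele ring of $\Q$. The group $\GSp_{2n}$ acts on row vectors and scales the form $\langle v,w\rangle=vJ\,{}^tw$, $J=\mat01{-1}0$, by the multiplier $\mu$. Let $\H_n$ be the Siegel upper half space, with points $Z=X+iY$ and base point $\bi=i1_n$. Put $j(\mat ABCD,Z)=\det(CZ+D)$.

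The standard maximal compact subgroup $K$ of $\Sp_{2n}(\Q_v)$ is $\Sp_{2n}(\Z_p)$ if $v=p$, and the stabilizer of $\bi$ if $v=\infty$. In the first case we normalize the Haar measure by $\vol(K)=1$. In the second we require its image on $\H_n$ to be $\det(Y)^{-n-1}dX\,dY$. A vector has \emph{weight $k$} if $K\subset\Sp_{2n}(\R)$ acts on it by the character $\kappa\mapsto j(\kappa,\bi)^{-k}$. This character is $\det^k$ under the usual isomorphism $K\cong U(n)$.

Cuspidal representations are irreducible and unitary. If $\Pi_p$ is unramified, with Satake parameters $\alpha_1,\ldots,\alpha_n$ on $\Sp_{2n}(\Q_p)$, and $\chi_p$ is unramified, then
$$
 L(r,\Pi_p\boxtimes\chi_p,\varrho_{2n+1})^{-1}=(1-\chi_p(p)p^{-r})\prod_{j=1}^n(1-\chi_p(p)\alpha_jp^{-r})(1-\chi_p(p)\alpha_j^{-1}p^{-r}).
$$
A superscript $N$ indicates the Euler product over the primes $p\nmid N$.

\subsection{Lagrangian subspaces}

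Let $P\subset\GSp_{4n}$ be the Siegel parabolic subgroup. For $q=\mat A*0D\in P$ put
$$
 d(q)=\mu(q)^{-n}\det A=\mu(q)^n/\det D.
$$
The row space of the lower half of a matrix identifies $P\bs\GSp_{4n}$ with the set of Lagrangian subspaces. For $h=\mat ABCD$ and $g=\mat{A'}{B'}{C'}{D'}$ in $\GSp_{2n}$ with $\mu(h)=\mu(g)$, define elements of $\GSp_{4n}$ by
$$
 (h,g)=\left[\begin{smallmatrix}A&0&-B&0\\0&A'&0&B'\\-C&0&D&0\\0&C'&0&D'\end{smallmatrix}\right],\qquad
 Q=\left[\begin{smallmatrix}1&0&0&0\\0&0&0&1\\0&0&1&1\\1&-1&0&0\end{smallmatrix}\right].
$$
For row vectors $v=(v_1,v_2)$ and $v'=(v'_1,v'_2)$ of length $n+n$, put $[v,v']=(-v_1,v'_1,v_2,v'_2)$. Then
$$
 [v,v']\,(h,g)=[vh,v'g],\qquad\langle[v,v'],[w,w']\rangle=\langle v',w'\rangle-\langle v,w\rangle.
$$
We apply the bracket to matrices row by row. Thus the rows of $[h,1]$ span the graph of $h$, and
\begin{equation}\label{e:lower}
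 \text{the lower half of }Q\cdot(h,g)\text{ is }J[h,g].
\end{equation}
In particular $Q(g,g)Q^{-1}$ lies in $P$ and has lower right block $JgJ^{-1}$. Hence
\begin{equation}\label{e:diag}
 d(Q(g,g)Q^{-1})=1.
\end{equation}

\section{Eisenstein series and zeta integrals}\label{s:eis}

\subsection{The section}

Let $\chi,k,N$ be as in Theorem \ref{t:main}. Let $I(\chi,s)$ be the space of smooth functions on $\GSp_{4n}(\A)$ such that $f(qg)=\chi(d(q))|d(q)|^{r+n}f(g)$ for $q\in P(\A)$. Following \cite{PSS}, define $f=\otimes f_v\in I(\chi,s)$ by these conditions.
\begin{itemize}
\item $f_\infty(\kappa)=j(\kappa,\bi)^{-k}$ for $\kappa\in K$.
\item If $p\nmid N$, then $f_p=1$ on $K$.
\item If $p\mid N$, then $f_p$ equals $1$ on $Q\Gamma_p$ and vanishes outside $P(\Q_p)Q\Gamma_p$, where $\Gamma_p$ is the principal congruence subgroup of level $N$ in $\Sp_{4n}(\Z_p)$.
\end{itemize}
The last condition is consistent because $Q$ normalizes $\Gamma_p$ and $\chi_p\circ d$ is trivial on $P(\Q_p)\cap\Gamma_p$.

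The Eisenstein series $E(g,s,f)=\sum_{\gamma\in P(\Q)\bs\GSp_{4n}(\Q)}f(\gamma g)$ converges absolutely for $\Re(r)>n+1$ and continues meromorphically to $\C$. For a cusp form $\phi$ and $g\in\GSp_{2n}(\A)$, put
$$
 Z(s,f,\phi)(g)=\int\limits_{\Sp_{2n}(\Q)\bs g\,\Sp_{2n}(\A)}E((h,g),s,f)\,\phi(h)\,dh.
$$
This is meromorphic in $s$, since $E$ has moderate growth and $\phi$ decreases rapidly. Finally, define $\Psi=\prod_v\Psi_v$ on $\Sp_{2n}(\A)$ by $\Psi(h)=f(Q\cdot(h,1))$.

\subsection{The basic identity}

\begin{proposition}\label{p:basic}
For $\Re(r)>n+1$,
$$
 Z(s,f,\phi)(g)=\int_{\Sp_{2n}(\A)}\Psi(h)\phi(gh)\,dh.
$$
\end{proposition}

\begin{proof}
The terms of $E((h,g),s,f)$ are indexed by the rational Lagrangians $L$. For an isotropic subspace $U\subset\Q^{2n}$, let $E_U(h)$ be the sum of the terms with $\{v:[v,0]\in L\}=U$. Then $E_U(\gamma h)=E_{U\gamma}(h)$ for $\gamma\in\Sp_{2n}(\Q)$. The series of absolute values also has moderate growth, so we may unfold. The orbit of $U$ contributes the integral of $E_U\phi$ over $P_U(\Q)\bs g\,\Sp_{2n}(\A)$, where $P_U$ is the stabilizer of $U$.

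Suppose $U\ne0$, and let $N_U$ be the unipotent radical of $P_U$. If $[v,v']\in L$, then $v\in U^\perp$, and so $vu-v\in U$ for $u\in N_U$. Thus the unipotent group $(N_U,1)$ stabilizes each $L$ occurring in $E_U$. Since $d$ is trivial on unipotent elements, $E_U$ is left $N_U(\A)$-invariant. The contribution vanishes because $\phi$ is cuspidal.

The Lagrangians with $U=0$ are the graphs of the elements $\gamma\in\Sp_{2n}(\Q)$. By \eqref{e:lower} and \eqref{e:diag},
\begin{equation}\label{e:E0}
 E_0(h)=\sum_\gamma f(Q\cdot(\gamma h,g))=\sum_\gamma\Psi(g^{-1}\gamma h).
\end{equation}
Unfolding this sum gives the result.
\end{proof}

\section{The local integrals}\label{s:local}

\subsection{Ramified places}

\begin{lemma}\label{l:ram}
If $p\mid N$, then $\Psi_p$ is the characteristic function of the $p$-component of $K(N)$.
\end{lemma}

\begin{proof}
Clearly $\Psi_p=1$ on this group. The lower half of any element in the support of $f_p$ has the form $M[a,b]$, with $M$ invertible and $a\equiv b\equiv1\pmod{N\Z_p}$. If it equals $J[h,1]$, then $h=b^{-1}a\equiv1$.
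\end{proof}

\subsection{The height of a graph}

Now let $v$ be any place. For $a\in\Q_v^\times$ and $\xi\in\Q_v^m$ we use the following notation.
$$
\begin{array}{c|c|c}
 &v=\infty&v=p\\\hline
 \{a\},\ \varepsilon(a)&a,\ \ \sgn(a)^k&|a|,\ \ 1\\
 \|\xi\|&\text{Euclidean norm}&\text{maximum norm}\\
 \varphi(\xi)&e^{-\pi\|\xi\|^2}&\text{characteristic function of }\Z_p^m\\
 \zeta(t)&\pi^{-t/2}\Gamma(t/2)&(1-p^{-t})^{-1}\\
 da,\ d^\times a&\text{Lebesgue},\ \ da/|a|&\vol(\Z_p)=1,\ \ \vol(\Z_p^\times)=1
\end{array}
$$
In both cases $\varphi$ is a product over the coordinates, $\int\varphi(\xi)\,d\xi=1$, and
\begin{equation}\label{e:tate}
 \int_{\Q_v^\times}\varphi(b\xi)|b|^t\,d^\times b=\zeta(t)\|\xi\|^{-t}\qquad(\xi\ne0,\ \Re(t)>0).
\end{equation}

Let $W=(C,D)$ be an $m\times2m$ matrix whose rows form a basis of a Lagrangian. Its \emph{height} is the non-zero complex number
$$
 H(W)=\begin{cases}\det(iC+D)&\text{if }v=\infty,\\ \text{the largest absolute value of an $m\times m$ minor of $W$}&\text{if }v=p.\end{cases}
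$$
The height of a symplectic matrix is that of its lower half. For $M\in\GL_m(\Q_v)$ and $\kappa\in K$,
\begin{equation}\label{e:height}
 H(MW\kappa)=\{\det M\}\,H(W)\,H(\kappa),\qquad|H(\kappa)|=1.
\end{equation}
By the Iwasawa decomposition, each $W$ can be written as $M(0,1)\kappa$.

Define characters $\tau(\kappa)=H(\kappa)^{-k}$ of $K$ and $\omega_t(z)=(z/|z|)^{-k}|z|^{-t}$ of $\C^\times$. Put
$$
 \Psi_{n,r}(h)=\omega_{r+n}(H[h,1]),\qquad h\in\Sp_{2n}(\Q_v).
$$
By \eqref{e:height}, the restriction of $f_\infty$ to $\Sp_{4n}(\R)$ is $\omega_{r+n}\circ H$, and similarly at the unramified primes. So \eqref{e:lower} gives
\begin{equation}\label{e:kernel}
 \Psi_\infty=\Psi_{n,r},\qquad\qquad\Psi_p=\Psi_{n,r+t}\quad\text{if }p\nmid N\text{ and }\chi_p=|\cdot|^t.
\end{equation}
For $\kappa_1,\kappa_2\in K$ we have $[\kappa_1h\kappa_2,1]=\kappa_1[h,1]\,(\kappa_2,\kappa_1^{-1})$, and the last factor has height $H(\kappa_1\kappa_2)^{-1}$. Therefore
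\begin{equation}\label{e:biK}
 \Psi_{n,r}(\kappa_1h\kappa_2)=\tau(\kappa_1\kappa_2)^{-1}\Psi_{n,r}(h).
\end{equation}

Write $\Q_v^{2n}=\Q_ve\oplus V'\oplus\Q_ve^*$, where $e,e^*$ are the first and the $(n+1)$-st basis vectors and $V'=\Q_v^{2n-2}$ is spanned by the others. The elements of $\Sp_{2n}(\Q_v)$ stabilizing $\Q_ve^*$ are the maps $h=h(a,h',y,x)$ given by
$$
 eh=a(e+y+xe^*),\qquad e^*h=a^{-1}e^*,\qquad wh=wh'+\langle wh',y\rangle e^*\quad(w\in V').
$$
Here $a\in\Q_v^\times$, $h'\in\Sp_{2n-2}(\Q_v)$, $y\in V'$ and $x\in\Q_v$. For $n=1$, the trivial group $\Sp_0$ has mass $1$ and the empty matrix has height $1$.

\begin{lemma}\label{l:measure}
For right $K$-invariant integrands, $dh=dx\,dy\,dh'\,d^\times a$.
\end{lemma}

\begin{proof}
The right side is a left Haar measure on a parabolic subgroup, so the formula holds up to a constant. For $v=p$, the characteristic function of $K$ shows that the constant is $1$. For $v=\infty$, the map $(a,h'\bi,y,x)\mapsto h\bi$ is two-to-one. Writing $y=(y_1,y_2)$, we have to first order at the base point
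$$
 h\bi=\begin{bmatrix}x+ia^2&y_2+iy_1\\{}^t(y_2+iy_1)&h'\bi\end{bmatrix}.
$$
The Jacobian there is $2$, so the constant is again $1$.
\end{proof}

\begin{lemma}\label{l:key}
For fixed $h'$ there is a change of variables $(y,x)\mapsto(\eta,x')$ of $\Q_v^{2n-2}\times\Q_v$, with $dx\,dy=|H[h',1]|\,dx'\,d\eta$, such that
$$
 H[h,1]=\{a\}\;H[h',1]\;H(-c^2,x').
$$
Here $c$ is any element of $\Q_v$ with $|c|=\|(1,a^{-1},\eta)\|$.
\end{lemma}

\begin{proof}
Write $[h',1]=(C',D')=M(0,1)\kappa$ and $[y,0]=(\alpha,\alpha')=(\eta,\eta')\kappa$. Let $\gamma$ be the column $h'J\,{}^ty$. In $[h,1]$, move row $n+1$ to the second position, and do the same with column $n+1$ of each half. This does not change the height, and gives
$$
 \left[\begin{array}{ccc|ccc}-a&1&a\alpha&ax&0&a\alpha'\\0&0&0&a^{-1}&1&0\\0&0&C'&\gamma&0&D'\end{array}\right].
$$
Multiply on the left by $\diag(a^{-1},1,M^{-1})$, and let $\kappa^{-1}$ act on the third and sixth block columns. By \eqref{e:height} this divides the height by $\{a\}H[h',1]$. The result is
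$$
 \left[\begin{array}{ccc|ccc}-1&a^{-1}&\eta&x&0&\eta'\\0&0&0&a^{-1}&1&0\\0&0&0&M^{-1}\gamma&0&1\end{array}\right].
$$
The rows are orthogonal for the symplectic form, so ${}^t\eta=M^{-1}\gamma=M^{-1}h'J\,{}^ty$. Hence
$$
 dy=|\det M|\,d\eta=|H[h',1]|\,d\eta.
$$
Now use the last block row to clear $\eta'$. With $x'=x-\eta'\,{}^t\eta$ and $\xi=(a^{-1},\eta)$ we are left with
$$
 \left[\begin{array}{cc|cc}-1&\xi&x'&0\\0&0&{}^t\xi&1\end{array}\right].
$$
For $v=\infty$ its height is $\det\mat{x'-i\;}{i\xi}{{}^t\xi}{1}=x'-i(1+\|\xi\|^2)$. For $v=p$ its maximal minors are, up to sign and apart from zeros, $1$, $\xi_j$, $\xi_j\xi_l$ and $x'$. So its height is $\max(1,\|\xi\|^2,|x'|)$. In both cases this equals $H(-c^2,x')$.
\end{proof}

\subsection{Calculating the integral}

For $\lambda\in\C^n$, let $I(\lambda)$ be the principal series representation of $\Sp_{2n}(\Q_v)$ obtained by normalized induction from the character $\prod_j\varepsilon(a_j)|a_j|^{\lambda_j}$ of the diagonal torus. The vectors on which $K$ acts by $\tau$ form a line, spanned by a function $w_\lambda$ with $w_\lambda(1)=1$. With $\lambda'=(\lambda_2,\ldots,\lambda_n)$ we have
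\begin{equation}\label{e:w}
 w_\lambda(h(a,h',y,x))=\varepsilon(a)|a|^{\lambda_1+n}w_{\lambda'}(h').
\end{equation}
We need one integral in one variable. For $\Re(t)>1$,
\begin{equation}\label{e:beta}
 \beta(t):=\int_{\Q_v}\omega_t(H(-1,x))\,dx=\begin{cases}\zeta(t-1)/\zeta(t)&\text{if }v=p,\\[1ex]\dfrac{i^k\,2^{2-t}\,\pi\,\Gamma(t-1)}{\Gamma(\frac{t+k}2)\,\Gamma(\frac{t-k}2)}&\text{if }v=\infty.\end{cases}
\end{equation}
For $v=p$ the integrand is $\max(1,|x|)^{-t}$, and one sums a geometric series. For $v=\infty$ the integrand is $i^k(1+ix)^{-(t+k)/2}(1-ix)^{-(t-k)/2}$, and \eqref{e:beta} is Cauchy's beta integral.

\begin{proposition}\label{p:integral}
If $\Re(r)>\max_j|\Re(\lambda_j)|$, then
$$
 B_n(r,\lambda):=\int_{\Sp_{2n}(\Q_v)}\Psi_{n,r}(h)\,w_\lambda(h)\,dh=\prod_{j=1}^n\beta(r+j)\,\frac{\zeta(r+\lambda_j)\,\zeta(r-\lambda_j)}{\zeta(2r+2j-2)},
$$
and the integral converges absolutely.
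\end{proposition}

\begin{proof}
The integrand is right $K$-invariant by \eqref{e:biK}. Apply Lemmas \ref{l:measure} and \ref{l:key} and formula \eqref{e:w}. The Jacobian $|H[h',1]|$ turns $\omega_{r+n}(H[h',1])$ into $\Psi_{n-1,r}(h')$, so the integral over $h'$ splits off:
$$
 B_n(r,\lambda)=B_{n-1}(r,\lambda')\iiint|a|^{\lambda_1-r}\,\omega_{r+n}(H(-c^2,x'))\,dx'\,d\eta\,d^\times a.
$$
Put $t=2r+2n-2$. Replacing $x'$ by $c^2x'$ shows that the inner integral is $\beta(r+n)\|(1,a^{-1},\eta)\|^{-t}$. By \eqref{e:tate},
\begin{align*}
 \zeta(t)\iint|a|^{\lambda_1-r}\|(1,a^{-1},\eta)\|^{-t}\,d\eta\,d^\times a
 &=\iiint\varphi(b)\varphi(b/a)\varphi(b\eta)\,|b|^t|a|^{\lambda_1-r}\,d\eta\,d^\times a\,d^\times b\\
 &=\iint\varphi(b)|b|^{r+\lambda_1}\,\varphi(b/a)|b/a|^{r-\lambda_1}\,d^\times a\,d^\times b\\
 &=\zeta(r+\lambda_1)\,\zeta(r-\lambda_1).
\end{align*}
The formula follows by induction from $B_0=1$. Taking absolute values amounts to replacing $(k,r,\lambda)$ by $(0,\Re(r),\Re(\lambda))$. In that case all integrands are non-negative and the result is finite. This proves convergence and justifies each step.
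\end{proof}

Now insert \eqref{e:beta}. For $v=p$ the factors $\beta(r+j)$ telescope. For $v=\infty$ the term $\Gamma(r+j-1)$ cancels against the one in $\zeta(2r+2j-2)$. We obtain
\begin{align}
 \label{e:Bp}B_n(r,\lambda)&=\frac{\zeta(r)\prod_j\zeta(r+\lambda_j)\zeta(r-\lambda_j)}{\zeta(r+n)\prod_j\zeta(2r+2j-2)}&&(v=p),\\
 \label{e:Binf}B_n(r,\lambda)&=i^{nk}\pi^{n(n+1)/2}\prod_{j=1}^n2^{2-r-j}\,\frac{\Gamma(\frac{r+\lambda_j}2)\,\Gamma(\frac{r-\lambda_j}2)}{\Gamma(\frac{r+j+k}2)\,\Gamma(\frac{r+j-k}2)}&&(v=\infty).
\end{align}

\begin{corollary}\label{c:L1}
The function $\Psi_{n,r}$ is integrable for $\Re(r)>n$, and $\Psi$ is integrable on $\Sp_{2n}(\A)$ for $\Re(r)>n+1$.
\end{corollary}

\begin{proof}
Take $k=0$, $r$ real and $\lambda=(-n,\ldots,-1)$, so that $w_\lambda=1$. The product of \eqref{e:Bp} over all $p$ then converges for $r>n+1$.
\end{proof}

Let $\Pi_v$ be an irreducible unitary representation of $\Sp_{2n}(\Q_v)$, with a vector $w\ne0$ on which $K$ acts by $\tau$. It is a subquotient of a principal series representation, by Harish-Chandra's subquotient theorem if $v=\infty$, and by the classification of spherical representations if $v=p$. That principal series contains $\tau$, so it is one of the $I(\lambda)$. We call $\lambda$ a \emph{parameter} of $\Pi_v$. For $v=\infty$ it represents the infinitesimal character, and for $v=p$ the $p^{-\lambda_j}$ are the Satake parameters. Permutations and sign changes of the $\lambda_j$ do not affect $B_n(r,\lambda)$, so we need not know which $I(\lambda)$ occurs.

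\begin{corollary}\label{c:eigen}
For $\Re(r)$ large, $\int\Psi_{n,r}(h)\,\Pi_v(h)w\,dh=B_n(r,\lambda)\,w$. If $v=p$, then $|\Re(\lambda_j)|\le n$ for all $j$.
\end{corollary}

\begin{proof}
Let $e_\tau$ be the projector onto the line $\C w$. The operator $e_\tau\Pi_v(h)e_\tau$ acts on this line by a scalar. The scalar can be computed in $I(\lambda)$, and equals $\int_K\tau(\kappa)^{-1}w_\lambda(\kappa h)\,d\kappa$, where $K$ has mass $1$. By \eqref{e:biK} our integral is fixed by $e_\tau$. It therefore equals $w$ times
$$
 \int_K\int\Psi_{n,r}(h)\tau(\kappa)^{-1}w_\lambda(\kappa h)\,dh\,d\kappa=\int_K\int\Psi_{n,r}(\kappa h)\,w_\lambda(\kappa h)\,dh\,d\kappa=B_n(r,\lambda).
$$
By Corollary \ref{c:L1} and unitarity, the integral in the statement is holomorphic for $\Re(r)>n$. So \eqref{e:Bp} has no pole there, which gives the bound.
\end{proof}

\subsection{Holomorphic discrete series representations}

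Let $\rho_\bk$ be the representation of $K\cong U(n)$ of highest weight $\bk$. Recall that the holomorphic discrete series representation $\mathcal D_\bk$ of $\Sp_{2n}(\R)$ has infinitesimal character $(k_1-1,\ldots,k_n-n)$, and that as a $K$-module it is $\Sym(\Sym^2\C^n)\otimes\rho_\bk$. The corresponding representation of $\GSp_{2n}(\R)$ restricts to the sum of $\mathcal D_\bk$ and its dual. The dual has only negative weights.

\begin{lemma}\label{l:hol}
For $\bk$ as in Theorem \ref{t:main}, the vectors of weight $k$ in $\mathcal D_\bk$ form a line. If $\lambda$ is a parameter of $\mathcal D_\bk$, then $B_n(r,\lambda)=i^{nk}\pi^{n(n+1)/2}A_\bk(r-1)$.
\end{lemma}

\begin{proof}
By classical invariant theory \cite[\S5.7]{GW}, $\Sym(\Sym^2\C^n)$ is the sum, without multiplicity, of the representations whose highest weights have even non-negative entries. The highest weight of $\rho_\bk^\vee\otimes\det^k$ is $(k-k_n,\ldots,k-k_1)$, which is of this kind. So $\det^k$ occurs exactly once in $\mathcal D_\bk$.

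Put $\lambda_j=k_j-j$, $m_j=(k-k_j)/2$ and $z=r-1$. The functional equation of $\Gamma$ gives
$$
 \frac{\Gamma(\frac{r-\lambda_j}2)}{\Gamma(\frac{r+j-k}2)}=\prod_{l=0}^{m_j-1}\frac{z-(k-1-j-2l)}2,\qquad
 \frac{\Gamma(\frac{r+j+k}2)}{\Gamma(\frac{r+\lambda_j}2)}=\prod_{l=-j}^{m_j-1}\frac{z+(k-1-j-2l)}2.
$$
Substituting these in \eqref{e:Binf} yields \eqref{e:A}.
\end{proof}

\section{The global integral representation}\label{s:global}

\noindent{\it Proof of Theorem \ref{t:main}.} The assertion about $\Pi_\infty$ follows from Lemma \ref{l:hol}. For \eqref{e:main} we may assume that $\phi=\otimes\phi_v$ and that $\Re(r)$ is large. By Proposition \ref{p:basic} and Corollary \ref{c:L1},
$$
 Z(s,f,\phi)=\bigotimes_v\int_{\Sp_{2n}(\Q_v)}\Psi_v(h)\,\Pi_v(h)\phi_v\,dh.
$$
By Lemma \ref{l:ram}, the primes dividing $N$ contribute $\vol(K(N))$. At each other place, $\phi_v$ spans the $\tau$-isotypic subspace of $\Pi_v$. It therefore generates an irreducible representation of $\Sp_{2n}(\Q_v)$, and Corollary \ref{c:eigen} applies. By \eqref{e:kernel} and \eqref{e:Bp}, the primes $p\nmid N$ contribute $L^N(r,\Pi\boxtimes\chi,\varrho_{2n+1})/b^N(r,\chi)$. Lemma \ref{l:hol} gives the factor at infinity. This proves \eqref{e:main} for large $\Re(r)$. The left side is meromorphic, so the $L$-function and the identity both continue to $\C$.

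Next we count poles. The restriction of $f$ to $\Sp_{4n}(\A)$ is a $K$-finite section which is independent of $s$ on the maximal compact subgroup and spherical at all $p\nmid N$. For such a section, $b^N(r,\chi)E(\,\cdot\,,s,f)$ has finitely many poles, by Kudla and Rallis (\cite{KR90}; see \cite[Theorem 1.1]{KR94}). After translating $\phi\ne0$ by an element of $\GSp_{2n}(\hat\Z)$, we may assume that its restriction to $\Sp_{2n}(\A)$ is non-zero. Since $A_\bk$ has finitely many zeros, \eqref{e:main} shows that the $L$-function has finitely many poles.

Finally, the denominators in \eqref{e:A} are positive for $z\ge0$. The numerators in the $j$-th factor vanish only at points $z\ge k_j-j+1>k_n-n$. This proves the last assertion.\qed

\begin{remark}\label{r:general}
The calculation applies equally to a $K(N)$-invariant cusp form of weight $k$ on $\Sp_{2n}(\A)$ which is an eigenfunction of the center of the enveloping algebra and of the spherical Hecke algebras at all $p\nmid N$. Such a form is a finite sum of pure tensors in cuspidal representations having the same parameters at $\infty$ and at all $p\nmid N$. It is therefore an eigenfunction of $Z(s,f,\,\cdot\,)$. If its infinitesimal character is that of $\mathcal D_\bk$, the eigenvalue is the one in \eqref{e:main}.
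\end{remark}

\section{Nearly holomorphic modular forms and critical \texorpdfstring{$L$}{L}-values}\label{s:arith}

\subsection{Preliminaries}

We keep $n$ arbitrary until Sect.~\ref{s:crit}. Assume that $k_n\ge2n+2$ and $N\ge3$. Fix an integer $r\equiv k-n\pmod2$ with $n+2\le r\le k_n-n$, and put $\ell=r+n$ and $\nu=(k-\ell)/2\ge0$.

A function on $\H_n$ is \emph{nearly holomorphic of order at most $m$} if it is a polynomial of degree at most $m$ in the entries of $Y^{-1}$, with holomorphic coefficients. A nearly holomorphic modular form has an expansion
$$
 F=\sum_{T\ge0}p_T\big((4\pi Y)^{-1}\big)\,e^{2\pi i\,{\rm tr}(TZ)}
$$
with polynomials $p_T$. For $\sigma\in\Aut(\C)$, let $\sg F$ be the formal series obtained by applying $\sigma$ to their coefficients. Complex conjugation gives $\bar F(Z)=\overline{F(-\bar Z)}$.

Let $\Gamma_{2n}(N)=\Sp_{2n}(\Z)\cap K(N)$. Let $\cS_N$ be the space of nearly holomorphic cusp forms of weight $k$ and order at most $nk$ for $\Gamma_{2n}(N)$. It is finite-dimensional \cite[\S14]{Sh00}, and we also view it as a space of functions on $\Sp_{2n}(\A)$. With the Petersson product normalized by the volume, put
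$$
 (F,F')=\langle F,\bar F'\rangle=\frac1{\vol(\Gamma_{2n}(N)\bs\H_n)}\int_{\Gamma_{2n}(N)\bs\H_n}F(Z)F'(-\bar Z)\det(Y)^{k-n-1}\,dX\,dY.
$$

Let $\cA_N$ be the tensor product over $\Q$ of the center $\mathcal Z$ of the enveloping algebra of $\mathfrak{sp}_{2n}(\Q)$ and the $\Q$-valued spherical Hecke algebras of $\Sp_{2n}(\Q_p)$ for $p\nmid N$. This commutative algebra acts on $\cS_N$ and commutes with $F\mapsto\bar F$. Its elements are self-adjoint, because $-1$ lies in the Weyl group. So $\cS_N$ is the sum of the eigenspaces $\cS_N(\theta)$ for finitely many real-valued characters $\theta$ of $\cA_N$. These eigenspaces are stable under $F\mapsto\bar F$. They are non-degenerate and mutually orthogonal for $(\,,\,)$.

We say that $\theta$ has \emph{type $\bk$} if $\theta|_{\mathcal Z}$ is the infinitesimal character of $\mathcal D_\bk$. That character is $\Q$-valued, so $\sg\theta=\sigma\circ\theta$ then has type $\bk$ too.

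Fix $\sigma$. Let $u\in\hat\Z^\times$ be such that $\sigma$ raises roots of unity to the power $u$, and put $t=\diag(u1_{2n},1_{2n})\in\GSp_{4n}(\hat\Z)$. We form $G(\chi)$ with the primitive Dirichlet character $p\mapsto\chi_p(p)$, so that
\begin{equation}\label{e:gauss}
 \sigma(G(\chi))=\sg\chi(u)\,G(\sg\chi).
\end{equation}

We quote three classical facts about scalar-valued forms on $\H_{2n}$. In them $M\ge3$, and $(F|_m\gamma)(Z)=j(\gamma,Z)^{-m}F(\gamma Z)$.
\begin{itemize}
\item[(a)] Since $\ell>2n+1$, the holomorphic Eisenstein series $E_{\ell,M}=\sum1|_\ell\gamma$, summed over $(P\cap\Gamma_{4n}(M))\bs\Gamma_{4n}(M)$, has rational Fourier coefficients \cite{Ha,Sh83}.
\item[(b)] Let $F$ be a holomorphic modular form of weight $\ell$ for $\Gamma_{4n}(M)$. If $\gamma,\gamma'\in\Sp_{4n}(\Z)$ and $\gamma'\equiv t\gamma t^{-1}\pmod M$, then ${}^\sigma(F|_\ell\gamma)=\sg F|_\ell\gamma'$ \cite[Lemma 10.5]{Sh00}.
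\item[(c)] Let $\partial_Z$ be the matrix of operators $\frac{1+\delta_{jl}}2\frac\partial{\partial Z_{jl}}$. The Maass operator
$$
 \Delta_m=\det(Y)^{n-\frac12-m}\det\big(\tfrac1{2\pi i}\partial_Z\big)\det(Y)^{m-n+\frac12}
$$
satisfies $\Delta_m(F|_m\gamma)=(\Delta_mF)|_{m+2}\gamma$. The composite $\Delta=\Delta_{k-2}\cdots\Delta_{\ell+2}\Delta_\ell$ sends $1$ to a non-zero rational multiple of $\det(4\pi Y)^{-\nu}$ \cite[\S19]{Ma}.
\end{itemize}
Multiplication by the entries of $4\pi Y$, and the operators $\frac1{2\pi i}\partial_Z$ and $\frac1{2\pi i}\partial_{\bar Z}$, commute with $\sigma$ on Fourier series whose coefficients are rational functions of $4\pi Y$. By the product rule, so does $\Delta$.

\subsection{Arithmeticity}

For any $\psi$ in the finite part of $I(\chi,s)$, consider the function on $\H_{2n}$ given by
\begin{equation}\label{e:classical}
 \sum_{\gamma\in(P\cap\Sp_{4n}(\Z))\bs\Sp_{4n}(\Z)}\psi(\gamma)\,\det(4\pi Y)^{-\nu}\big|_k\gamma.
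\end{equation}
Its value at $g\bi$ is $(4\pi)^{-2n\nu}j(g,\bi)^kE(g,s,f_\infty\otimes\psi)$. Let $\cE(\psi)$ be its restriction to the points $\diag(Z_1,Z_2)$ with $Z_1,Z_2\in\H_n$. Let $f^\chi$ be the finite part of our section $f$, and put
$$
 \cE_\chi=G(\chi)^n\,\cE(f^\chi).
$$

\begin{lemma}\label{l:cusp}
$\cE_\chi\in\cS_N\otimes\cS_N$.
\end{lemma}

\begin{proof}
By (c), the series \eqref{e:classical} is a multiple of the image under $\Delta$ of a holomorphic form. So it is nearly holomorphic of order at most $2n\nu\le nk$. It remains to prove that $\cE_\chi$ is cuspidal in each variable.

For $p\mid N$, the proof of Lemma \ref{l:ram} shows that $f_p$ is supported on graphs. Hence $E((h,g),s,f)$ reduces to the sum \eqref{e:E0}. Its constant term along $N_U$, in either variable, unfolds to a sum of integrals of $\Psi$ over sets $g_1N_U(\A)g_2$. For $0\ne w\in U$, the center of $N_U(\R)$ contains the transvections $n_x:v\mapsto v+x\langle v,w\rangle w$. So it suffices to prove that $\int_\R\Psi_\infty(g_1n_xg_2)\,dx=0$ for $g_1,g_2\in\Sp_{2n}(\R)$.

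Since $n_x-1$ is $x$ times a matrix of rank one, $H(x)=H[g_1n_xg_2,1]$ is a polynomial of degree at most one. The identity $|H[h,1]|^2=\det(1+h\,{}^th)$ shows that it is unbounded and has no real zero. Thus the integrand $H(x)^{\nu-k}\,\overline{H(x)}{}^{\,\nu}$ is a rational function of degree $-\ell\le-2$ with a single pole. Close the contour in the half plane not containing the pole.
\end{proof}

\begin{lemma}\label{l:equiv}
For $R\in\cA_N$, acting in the variable $Z_2$, we have ${}^\sigma(R\,\cE_\chi)=R\,\cE_{\sg\chi}$.
\end{lemma}

\begin{proof}
Let $\psi$ be a finite section of level $M\ge3$. By (c), the series \eqref{e:classical} is a rational multiple, independent of $\psi$, of
$$
 \Delta\sum_{\gamma\in\Sp_{4n}(\Z/M\Z)}\psi(\gamma)\,E_{\ell,M}|_\ell\gamma.
$$
Restriction to $\H_n\times\H_n$ commutes with $\sigma$, since each Fourier coefficient of the restriction is a finite sum. So (a) and (b) give
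$$
 {}^\sigma\cE(\psi)=\cE(\psi'),\qquad\text{where }\psi'(g)=\sigma(\psi(t^{-1}gt)).
$$
Here $\psi'$ lies in the finite part of $I(\sg\chi,s)$. Note that $t=(t_0,t_0)$ with $t_0=\diag(u1_n,1_n)$, and that $t\in P$ with $d(t)=u^n$. By \eqref{e:diag} and the definition of $f$, we get $(f^\chi)'=\sg\chi(u)^{-n}f^{\sg\chi}$. Together with \eqref{e:gauss}, this proves the lemma for $R=1$.

Now let $R$ be a Hecke operator. It acts on $\cE(\psi)$ by acting on $\psi$ through the subgroup $(1,\Sp_{2n})$. This action commutes with $\psi\mapsto\psi'$, because the double cosets have diagonal representatives and so are stable under conjugation by $t_0$.

It remains to see that each $R\in\mathcal Z$ commutes with $\sigma$ on Fourier series. Being central, $R$ can be computed by differentiating \emph{left} translations, that is, the action $F\mapsto F|_kg$. Hence it is a differential operator in $\partial_Z,\partial_{\bar Z}$ with coefficients in $\Q[Z,\bar Z]$. It commutes with real translations, so the coefficients are polynomials in $Z-\bar Z$. It commutes with positive dilations, so it is homogeneous of degree zero. It is therefore unchanged when $Z-\bar Z$, $\partial_Z$, $\partial_{\bar Z}$ are replaced by
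$$
 2\pi i(Z-\bar Z)=-4\pi Y,\qquad\tfrac1{2\pi i}\partial_Z,\qquad\tfrac1{2\pi i}\partial_{\bar Z}.
$$
Each of these commutes with $\sigma$.
\end{proof}

For $h,g\in\Sp_{2n}(\R)$ we have $(h,g)\bi=\diag(-\overline{h\bi},g\bi)$ and $j((h,g),\bi)=\overline{j(h,\bi)}\,j(g,\bi)$. By Siegel's formula, the volume of $\Sp_{2n}(\Q)\bs\Sp_{2n}(\A)$ lies in $\pi^{n(n+1)/2}\Q^\times$. So Remark \ref{r:general} takes the classical form
\begin{equation}\label{e:pull}
 \big(F,\cE_\chi(\,\cdot\,,Z_2)\big)=\Lambda(\theta,\chi)\,F(Z_2)\qquad\text{for }F\in\cS_N(\theta).
\end{equation}
If $\theta$ has type $\bk$, then
\begin{equation}\label{e:Lambda}
 \Lambda(\theta,\chi)=q\;i^{nk}\,\pi^{-2n\nu}\,G(\chi)^n\,\frac{L^N(r,\theta\boxtimes\chi,\varrho_{2n+1})}{b^N(r,\chi)},
\end{equation}
where $q\in\Q^\times$ depends only on $\bk,r,N$. This number is non-zero. Indeed $r>n+1$, so the Euler product converges absolutely by the bound in Corollary \ref{c:eigen}.

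\begin{proposition}\label{p:arith}
Let $\theta$ be of type $\bk$, with $\cS_N(\theta)\ne0$. Then $\sigma$ maps $\cS_N(\theta)$ onto $\cS_N(\sg\theta)$, and
$$
 \sigma\bigg(\frac{(F,F')}{\Lambda(\theta,\chi)}\bigg)=\frac{(\sg F,\sg F')}{\Lambda(\sg\theta,\sg\chi)}\qquad\text{for }F,F'\in\cS_N(\theta).
$$
\end{proposition}

\begin{proof}
Let $\Theta$ be the finite set of characters occurring in $\cS_N$. Choose $R\in\cA_N\otimes\C$ on which $\theta$ takes the value $1$ and all other members of $\Theta\cup\sigma^{-1}\Theta$ vanish. Then $R$ projects $\cS_N$ onto $\cS_N(\theta)$, and $\sg R$ projects it onto $\cS_N(\sg\theta)$.

Let $(F_j)$ and $(F_j^\vee)$ be dual bases of $\cS_N(\theta)$. Lemma \ref{l:cusp} and \eqref{e:pull} give
$$
 R\,\cE_\chi=\Lambda(\theta,\chi)\sum_jF_j^\vee\otimes F_j.
$$
By Lemma \ref{l:equiv},
$$
 \sg R\,\cE_{\sg\chi}=\sigma(\Lambda(\theta,\chi))\sum_j\sg F_j^\vee\otimes\sg F_j\ne0.
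$$
The left side is also $\Lambda(\sg\theta,\sg\chi)$ times the tensor formed from dual bases of $\cS_N(\sg\theta)$. The families $(\sg F_j)$ and $(\sg F_j^\vee)$ are linearly independent, so both are bases of $\cS_N(\sg\theta)$, and
$$
 (\sg F_j,\sg F_l^\vee)=\delta_{jl}\,\Lambda(\sg\theta,\sg\chi)/\sigma(\Lambda(\theta,\chi)).
$$
The formula follows by bilinearity.
\end{proof}

\subsection{Critical \texorpdfstring{$L$}{L}-values}\label{s:crit}

\noindent{\it Proof of Theorem \ref{t:arith}.} We first define the period. For $N\ge3$, let $\cS_N[\Pi]$ be the sum of those $\cS_N(\theta)$ for which $\theta$ has type $\bk$ and agrees with the Hecke eigenvalues of $\Pi$ at almost all primes. This space is unchanged if $\Pi$ is twisted or replaced by a nearly equivalent representation.

It is non-zero for some $N$. To see this, take $\phi$ as in Sect.~\ref{s:global}, with non-zero restriction to $\Sp_4(\A)$. The corresponding function $F$ on $\H_2$ satisfies \eqref{e:pull} with a non-zero eigenvalue. So $F\in\cS_N$ by Lemma \ref{l:cusp}.

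Characters of both parities exist modulo any $N\ge3$. Hence Proposition \ref{p:arith} shows that $\sigma$ maps $\cS_N[\Pi]$ onto $\cS_N[\sg\Pi]$. Take the least $N\ge3$ for which these spaces are non-zero. Fix, once and for all, an enumeration of the coefficients of all the polynomials $p_T$. Let $F_\Pi$ be the unique element of $\cS_N[\Pi]$ whose first non-zero coefficient comes as late as possible and equals $1$. By uniqueness, $\sg F_\Pi=F_{\sg\Pi}$ and $\bar F_\Pi=F_\Pi$. The number
$$
 C(\Pi)=\pi^{2k}(F_\Pi,F_\Pi)=\pi^{2k}\langle F_\Pi,F_\Pi\rangle
$$
is positive and has the required invariance properties.

Now fix $\chi$ and let $N$ be sufficiently divisible. Then $F_\Pi\in\cS_N(\theta)$, where $\theta$ is the character of $\cA_N$ attached to $\Pi$. For a Dirichlet character $\psi$ with $\psi_\infty=\sgn^m$ and $m\ge1$, the number $L^N(m,\psi)/((2\pi i)^mG(\psi))$ is $\Aut(\C)$-equivariant \cite[Lemma 5]{Sh76}. By \eqref{e:gauss} the same holds for $G(\chi^2)/G(\chi)^2$. It therefore holds for $b^N(r,\chi)/((2\pi i)^{5r+4}G(\chi)^5)$. Since $2n\nu=2k-2r-4$, formula \eqref{e:Lambda} shows that, up to a non-zero equivariant factor, $\Lambda(\theta,\chi)$ equals
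$$
 \frac{L^N(r,\Pi\boxtimes\chi,\varrho_5)}{\pi^{2k}(2\pi i)^{3r}G(\chi)^3}.
$$
Proposition \ref{p:arith} with $F=F'=F_\Pi$ now gives \eqref{e:arith} for $S=\{\infty\}\cup\{p:p\mid N\}$.

To pass to any other $S$ we need, as in \cite{PSS}, the equivariance of each Euler factor. In \cite{GT} the parameter of $\Pi_p$ is defined through its theta lift to ${\rm GSO}(3,3)$ or ${\rm GSO}(4,0)$. One then uses the Langlands correspondence for $\GL_4$, or the Jacquet--Langlands and Langlands correspondences for $\GL_2$. The theta lift commutes with $\sigma$: applying $\sigma$ to Schwartz functions only changes the additive character of the Weil representation, and the lift for similitude groups does not depend on that character. The Jacquet--Langlands correspondence commutes with $\sigma$ by its character identity. The two Langlands correspondences do so up to a twist by the quadratic character $\sigma(|\cdot|^{1/2})/|\cdot|^{1/2}$ \cite{He}. Since $\varrho_5$ is trivial on scalars, the twist has no effect, and
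$$
 \sigma\big(L(r,\Pi_p\boxtimes\chi_p,\varrho_5)\big)=L(r,\sg\Pi_p\boxtimes\sg\chi_p,\varrho_5).
$$
These values are finite for $r>2$, because the Langlands exponents of a unitary representation are bounded by the half-sum $(2,1)$ of the positive roots.\qed

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{99}
\small

\bibitem{BHR} D.~Blasius, M.~Harris and D.~Ramakrishnan. Coherent cohomology, limits of discrete series, and Galois conjugation. \emph{Duke Math. J.} 73 (1994), 647--685.

\bibitem{Bo} S.~B\"ocherer. Ein Rationalit\"atssatz f\"ur formale Heckereihen zur Siegelschen Modulgruppe. \emph{Abh. Math. Sem. Univ. Hamburg} 56 (1986), 35--47.

\bibitem{GT} W.~T.~Gan and S.~Takeda. The local Langlands conjecture for $\GSp(4)$. \emph{Ann. of Math.} 173 (2011), 1841--1882.

\bibitem{Ga84} P.~Garrett. Pullbacks of Eisenstein series; applications. In \emph{Automorphic forms of several variables (Katata, 1983)}, Progr. Math. 46, Birkh\"auser, 1984.

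\bibitem{Ga92} P.~Garrett. On the arithmetic of Siegel--Hilbert cuspforms: Petersson inner products and Fourier coefficients. \emph{Invent. Math.} 107 (1992), 453--481.

\bibitem{GW} R.~Goodman and N.~Wallach. \emph{Symmetry, representations, and invariants}. Grad. Texts in Math. 255, Springer, 2009.

\bibitem{Ha} M.~Harris. Eisenstein series on Shimura varieties. \emph{Ann. of Math.} 119 (1984), 59--94.

\bibitem{He} G.~Henniart. Sur la conjecture de Langlands locale pour $\GL_n$. \emph{J. Th\'eor. Nombres Bordeaux} 13 (2001), 167--187.

\bibitem{HK} S.~Horinaga and H.~Kakuhama. Arithmeticity of critical $L$-values for Hilbert--Siegel modular forms in the left half plane and $s=1$. arXiv:2610.23037.

\bibitem{HPSS} S.~Horinaga, A.~Pitale, A.~Saha and R.~Schmidt. The special values of the standard $L$-functions for $\GSp_{2n}\times\GL_1$. arXiv:2102.03100.

\bibitem{KR90} S.~Kudla and S.~Rallis. Poles of Eisenstein series and $L$-functions. In \emph{Festschrift in honor of I.~I.~Piatetski-Shapiro, Part II}, Israel Math. Conf. Proc. 3 (1990), 81--110.

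\bibitem{KR94} S.~Kudla and S.~Rallis. A regularized Siegel--Weil formula: the first term identity. \emph{Ann. of Math.} 140 (1994), 1--80.

\bibitem{LR} E.~Lapid and S.~Rallis. On the local factors of representations of classical groups. In \emph{Automorphic representations, $L$-functions and applications: progress and prospects}, de Gruyter, 2005.

\bibitem{Liu} Z.~Liu. The doubling archimedean zeta integrals for $p$-adic interpolation. arXiv:1904.07121.

\bibitem{Ma} H.~Maass. \emph{Siegel's modular forms and Dirichlet series}. Lecture Notes in Math. 216, Springer, 1971.

\bibitem{MS} A.~Murase and T.~Sugano. Shintani function and its application to automorphic $L$-functions for classical groups. I. \emph{Math. Ann.} 299 (1994), 17--56.

\bibitem{Ne} Yu.~A.~Neretin. Matrix analogs of B-functions and Plancherel formula for Berezin kernel representations. arXiv:math/9905045.

\bibitem{PSR} I.~Piatetski-Shapiro and S.~Rallis. $L$-functions for the classical groups. In \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, Springer, 1987.

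\bibitem{PSS} A.~Pitale, A.~Saha and R.~Schmidt. Integral representation and critical $L$-values for holomorphic forms on $\GSp_{2n}\times\GL_1$. arXiv:1702.05004, February 2017.

\bibitem{PSS2} A.~Pitale, A.~Saha and R.~Schmidt. On the standard $L$-function for $\GSp_{2n}\times\GL_1$ and algebraicity of symmetric fourth $L$-values for $\GL_2$. \emph{Ann. Math. Qu\'ebec} 45 (2021); arXiv:1803.06227.

\bibitem{PSS3} A.~Pitale, A.~Saha and R.~Schmidt. Integrality and cuspidality of pullbacks of nearly holomorphic Siegel Eisenstein series. arXiv:1912.08730.

\bibitem{Sh76} G.~Shimura. The special values of the zeta functions associated with cusp forms. \emph{Comm. Pure Appl. Math.} 29 (1976), 783--804.

\bibitem{Sh83} G.~Shimura. On Eisenstein series. \emph{Duke Math. J.} 50 (1983), 417--476.

\bibitem{Sh00} G.~Shimura. \emph{Arithmeticity in the theory of automorphic forms}. Math. Surveys Monogr. 82, Amer. Math. Soc., 2000.

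\bibitem{UU} A.~Unterberger and H.~Upmeier. The Berezin transform and invariant differential operators. \emph{Comm. Math. Phys.} 164 (1994), 563--597.

\bibitem{Zh} G.~Zhang. Berezin transform on line bundles over bounded symmetric domains. \emph{J. Lie Theory} 10 (2000), 111--126.

\end{thebibliography}
\end{document}
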